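\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{mainrem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Of}{\mathscr{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Han}[1]{\mathrm{H}^{#1}_{\mathrm{an}}}
\newcommand{\Rlim}{\mathrm{R}^1\varprojlim}
\newcommand{\Meas}{\Z\llbracket\cA\rrbracket^0}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sp}{Sp}

\title{A short proof of the $\mathbb{G}_m$-acyclicity\\
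of non-archimedean hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Junger proved that $\Gm$ has no higher analytic cohomology on the complement of a
compact family of hyperplanes in $p$-adic projective space, and he determined its
global sections. We give a short proof of both results. It uses Gaussian
elimination, a count of the roots of a polynomial along lines and, like the
original proof, van der Put's theorem on products of annuli. It works over any
complete non-archimedean field.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $K$ be a finite extension of $\Q_p$. Removing all $K$-rational hyperplanes from
$\PP^d_K$ gives Drinfeld's symmetric space, whose de Rham and $\ell$-adic cohomology
were computed by Schneider and Stuhler \cite{SS}. Junger \cite{J1} showed that this
space is acyclic for $\Gm$ in the analytic topology, and that so is the complement
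of any non-empty closed set of $K$-rational hyperplanes. The resulting vanishing of
the Picard group is the starting point of his equations for the first Drinfeld
covering \cite{J3}. The aim of this article is to prove his theorem more simply.

It costs nothing to work over an arbitrary field $L$ that is complete for a
non-trivial non-archimedean absolute value. Let $\cA$ be a non-empty compact set of
$L$-rational hyperplanes of $\PP^d_L$, and consider the rigid analytic space
\[
\Int(\cA)=\PP^d_L\setminus\bigcup_{H\in\cA}H .
\]

\begin{mainthm}\label{thmA}
We have $\Han{i}(\Int(\cA),\Gm)=0$ for all $i\ge1$.
\end{mainthm}

\begin{mainrem}\leavevmode
\begin{enumerate}
\item The main theorem of \cite{J1} is the case where $L$ is a complete extension of
$K$ and $\cA$ is a closed, hence compact, set of $K$-rational hyperplanes. The
hypothesis $\cA\ne\emptyset$ is implicit there. The case of positive characteristic
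is left open in \cite[\S3]{J1}, because the proof uses the logarithm.
\item The theorem is classical for $d=1$ \cite[\S2.7]{FvdP}. Gehrmann and Sprehe
\cite[\S1.1]{GS} treat products of one-dimensional arrangements. The \'etale
cohomology of $\Gm$ behaves differently and is studied by Gilles and Junger
\cite{GJ}.
\end{enumerate}
\end{mainrem}

The same argument gives the second main result of \cite{J1}. Let $\Meas$ be the group
of finitely additive $\Z$-valued measures of total mass zero on the open and closed
subsets of $\cA$.

\begin{mainthm}\label{thmB}
There is a natural isomorphism $\Of^*(\Int(\cA))/L^*\simeq\Meas$.
\end{mainthm}

\begin{mainrem}
For $d=1$ this is due to van der Put \cite[Theorem 2.7.11]{FvdP}, and for
Drinfeld's space to Gekeler \cite{Gek}; see also \cite{J2}. The proof given here
needs no computation of higher cohomology.
\end{mainrem}

We now describe the proof. As in \cite{SS,J1}, we exhaust $\Int(\cA)$ by the
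affinoids $X_n$ of points at distance at least $|\varpi|^n$ from the arrangement,
where $0<|\varpi|<1$. One must control the higher cohomology of the $X_n$ and prove
that $\Rlim\Of^*(X_n)=0$.

The proof in \cite{J1} goes through the sheaves $\Of^{(r)}$ of functions of norm less
than $r$ and the sheaf $\Of^{**}$ of principal units. It computes the cohomology of
$\Of^{(r)}$ on certain bundles of balls over projective spaces, passes to $\Of^{**}$
by the logarithm, and from there to $\Gm$. It then finds the units of $X_n$ by a
cohomological induction on the number of hyperplanes. Its hardest step is a
contraction estimate for the restriction maps between the $X_n$, which is extracted
from the top cohomology of the bundles. We replace all of this by two direct
arguments about $\Gm$, and do not revisit the results of \cite{J1} on other sheaves.

\emph{Elimination.} Consider the part of a polydisc where finitely many affine
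functions have absolute value at least $1$. By Mayer--Vietoris and induction, its
higher cohomology does not change under integral row operations on these functions.
Gaussian elimination then reduces it to a product of discs and annuli. The passage
between intersections and unions comes from Junger's combinatorial lemma
\cite[\S5.2]{J1}, and the invariance of the union under row operations from
\cite[\S1]{SS}. By applying these ideas to two functions at a time, we never have to
compute the cohomology of a union.

\emph{Counting roots.} A unit on $X_n$ is close to a rational function, whose
numerator we factor on each line through a fixed point. Its roots lie close to the
points where the line meets the hyperplanes, with multiplicities that do not depend
on the line. Hence the unit is close to a monomial in linear forms, and the error
shrinks as one moves away from the arrangement. This gives both the structure of
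$\Of^*(X_n)$, found in \cite[\S6.2]{J1}, and the estimate needed for the limit. The
model is the classical treatment of units on affinoids of $\PP^1$
\cite[Chapter 2]{FvdP} and its version with parameters \cite[p.~195]{vdP},
\cite[Lemma 1.1]{GS}. The difference is that our discs move with the parameter and
may merge.

\subsection*{Notation and conventions}

Let $C$ be the completion of an algebraic closure of $L$, and let $\cO_L$, $\cO_C$
be the valuation rings. Fix $\varpi\in L$ with $0<|\varpi|<1$ and put
$\eps_n=|\varpi|^n$ for $n\ge1$. The norm $\|\cdot\|$ of a vector or of a polynomial
is the largest absolute value of its coefficients.

Rigid spaces are taken in the sense of Tate, and we use their basic properties
\cite{BGR} freely. The closed unit polydisc is $\BB^d$, the sheaf of invertible
functions is $\Gm=\Of^*$, and $\Han{i}$ is sheaf cohomology for the admissible
topology. A point of $\PP^d(C)$ is denoted by any vector $z=(z_0,\dots,z_d)$
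representing it.

\section{The space of hyperplanes}

Call a linear form $l$ over $L$ \emph{normalized} if $\|l\|=1$ and its first
coefficient of absolute value $1$ equals $1$. Every $L$-rational hyperplane has a
unique normalized equation, which depends continuously on it. We therefore regard
$\cA$ as a compact set of normalized forms.

\begin{lem}\label{lem:norms}\leavevmode
\begin{enumerate}
\item If $l,l'$ are normalized and $\lambda\in C$, then
$\|l-\lambda l'\|\ge\|l-l'\|$.
\item Given finitely many $P_j\in C[z_0,\dots,z_d]$, there is $z\in\cO_C^{d+1}$ with
$|P_j(z)|=\|P_j\|$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $\eta=\|l-\lambda l'\|<1$. Then $|\lambda|=1$, and $l$ and
$l'$ have their coefficients of absolute value $1$ in the same places. The first of
these places gives $|1-\lambda|\le\eta$, so $\|l-l'\|\le\eta$.

(2) Scale the non-zero $P_j$ to norm $1$. The residue field of $C$ is infinite, so
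the product of their reductions is non-zero at some point. Lift that point.
\end{proof}

The open balls of radius $\eps_n$ partition $\cA$ into finitely many pieces. Choose
a set $\cA_n\subset\cA$ of representatives, and let $\pi\colon\cA_{n+1}\to\cA_n$ send
a form to the representative of its ball. Let $\Z[\cA_n]^0$ be the group of functions
$\cA_n\to\Z$ of sum zero. Every open and closed subset of $\cA$ is a union of balls
of radius $\eps_n$ for large $n$, so
\[
\Meas=\varprojlim_n\Z[\cA_n]^0,
\]
where the transition maps $\pi_*$ sum over the fibres of $\pi$.

\section{Geometry of arrangements}

\subsection{Tubular arrangements}

Define the distance from a point to the arrangement, and the closed tubular
arrangement of order $n$, by
\[
\delta(z)=\min_{l\in\cA}\frac{|l(z)|}{\|z\|}\in[0,1],
\qquad
X_n=\{z\in\PP^d_L:\delta(z)\ge\eps_n\}.
\]
We write $X=\Int(\cA)=\bigcup_nX_n$. If $\|l-l'\|<\eps_n$, then
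\begin{equation}\label{eq:close}
|l(z)-l'(z)|<\eps_n\|z\| .
\end{equation}
So $X_n$ is already defined by the inequalities $|l(z)|\ge\eps_n\|z\|$ for
$l\in\cA_n$. It is non-empty by Lemma \ref{lem:norms}(2).

Pick $l_0\in\cA_n$. By rescaling $z$, we identify the region
$|l_0(z)|\ge\eps_n\|z\|$ of $\PP^d_L$ with
\[
D_n=\{z: l_0(z)=\varpi^n,\ \|z\|\le1\}.
\]
One coefficient of $l_0$ equals $1$, and forgetting the corresponding coordinate
gives $D_n\simeq\BB^d_L$. Inside $D_n$, the space $X_n$ is the intersection of the
rational domains $\{|\varpi^nz_j|\le|l(z)|\text{ for all }j\}$, for $l\in\cA_n$.
Thus $X_n$ is a reduced affinoid, and $\Of(X_n)$ is complete for the supremum norm.
The polynomials in the $z_j$ and the $1/l$ are dense in it. Homogenizing with
$l_0/\varpi^n$, we see that the fractions
\begin{equation}\label{eq:dense}
P/Q,\qquad
\begin{array}{l}
Q\text{ a product of elements of }\cA_n,\\
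P\in L[z_0,\dots,z_d]\text{ homogeneous of the same degree,}
\end{array}
\end{equation}
are dense in $\Of(X_n)$.

The $X_n$ form an admissible covering of $X$, as in \cite[\S1]{SS}. Indeed, suppose
that an affinoid maps to $\PP^d_L$ with image in $X$. For each $l\in\cA$ the
functions $z_j/l$ are bounded on it, so $|l(z)|/\|z\|$ has a positive lower bound
there. The same bound holds for all forms close to $l$. By compactness of $\cA$, the
image lies in some $X_n$. All these constructions commute with extension of $L$.

\subsection{Monomials and small units}

For $\mu\in\Z[\cA_n]^0$, the monomial
\[
\theta(\mu)=\prod_{l\in\cA_n}l^{\mu(l)}
\]
has degree zero and is a unit on the whole of $X$. Our error terms will lie in
\[
G_n=\Big\{v\in\Of(X_n):\ |v(z)-1|<\frac{\eps_n}{\delta(z)}\ \text{ for all }
z\in X_n(C)\Big\}.
\]

\begin{lem}\label{lem:G}\leavevmode
\begin{enumerate}
\item $G_n$ is a subgroup of $\Of^*(X_n)$, and restriction maps $G_{n+1}$ into $G_n$.
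\item If $v_n\in G_n$ for all $n\ge k$, then $v_n\to1$ uniformly on $X_k$, and
$\prod_{n\ge k}v_n$ converges to an element of $G_k$.
\item If $\mu\in\Z[\cA_{n+1}]^0$, then $\theta(\mu)/\theta(\pi_*\mu)\in G_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<r\le1$ the set $\{x:|x-1|<r\}$ is a closed subgroup of $C^*$, and
$\eps_n/\delta\le1$ on $X_n$. This gives (1). It also gives (2), since
$|v_n-1|<|\varpi|^{n-k}$ on $X_k$. For (3), each $l/\pi(l)$ lies in $G_n$ by
\eqref{eq:close}.
\end{proof}

\section{Statements and strategy}

The two theorems will follow from two facts about tubular arrangements.

\begin{prop}\label{prop:coh}
For $i\ge1$, the restriction map $\Han{i}(X_{2n},\Gm)\to\Han{i}(X_n,\Gm)$ is zero.
\end{prop}

\begin{prop}\label{prop:units}
Let $u\in\Of^*(X_n)$.
\begin{enumerate}
\item We can write $u=c\,\theta(\mu)\,v$ with $c\in L^*$, $\mu\in\Z[\cA_n]^0$ and
$v\in G_n$.
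\item The element $\mu$ is determined by $u$.
\end{enumerate}
\end{prop}

Proposition \ref{prop:coh} reduces Theorem \ref{thmA} to the vanishing of
$\Rlim\Of^*(X_n)$, and Proposition \ref{prop:units}(1) gives this vanishing by an
infinite product. The uniqueness in (2) is needed only for Theorem \ref{thmB}. The
two propositions are independent of each other.

Beyond the foundations of rigid geometry we quote a single result, which is also an
input of \cite{J1}. It is a case of van der Put's theorem on generalized polydiscs
\cite[3.9, 3.10, 3.15 and Theorem 3.25]{vdP}; see also \cite[Proposition 1.3]{GS},
where it is stated over an arbitrary complete field.

\begin{thm}[van der Put]\label{thm:vdp}
Let $Y$ be a finite product of closed unit discs and of annuli
$\{\rho\le|x|\le1\}$ over $L$, with radii $\rho\in|L^*|$, $\rho\le1$. Then
$\Han{i}(Y,\Gm)=0$ for all $i\ge1$.
\end{thm}

\section{Analytic cohomology of tubular arrangements}

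\subsection{Cohomology in positive degrees}

\begin{lem}\label{lem:gauss}
Let $f_1,\dots,f_m\in L[x_1,\dots,x_d]$ have degree at most $1$, and put
\[
U(f_1,\dots,f_m)=\{x\in\BB^d_L:\ |f_j(x)|\ge1\text{ for all }j\}.
\]
Then $\Han{i}(U(f_1,\dots,f_m),\Gm)=0$ for all $i\ge1$.
\end{lem}

\begin{proof}
We use induction on $m$. If $m\ge2$, the affinoids $V_1=U(f_1,f_3,\dots,f_m)$ and
$V_2=U(f_2,f_3,\dots,f_m)$ are acyclic by induction. They cover their union
admissibly, and their intersection is $U(f_1,\dots,f_m)$. The Mayer--Vietoris
sequence gives
\[
\Han{i}(U(f_1,\dots,f_m),\Gm)\simeq\Han{i+1}(V_1\cup V_2,\Gm)\qquad(i\ge1).
\]
The union $V_1\cup V_2$ depends on $f_1$ and $f_2$ only through
$\max(|f_1|,|f_2|)$, and
\[
\max(|f_1|,|f_2|)=\max(|f_1|,|f_2+cf_1|)\qquad\text{for }c\in\cO_L .
\]
So, up to isomorphism, the groups in the lemma do not change when we add an
$\cO_L$-multiple of one $f_j$ to another. Nor do they change when we permute the
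$f_j$ or change variables by $\mathrm{GL}_d(\cO_L)$. For $m\le1$ only these last
operations occur, so what follows also starts the induction.

These operations diagonalize the matrix of linear parts of the $f_j$: move an entry
of largest absolute value to the top left corner, use it to clear its row and its
column, and repeat. We may therefore assume that each $f_j$ is either constant or
of the form $\alpha_j(x_j-\beta_j)$ with $\alpha_j\in L^*$ and $\beta_j\in L$. If
$f_j$ is constant or $|\beta_j|>1$, then $|f_j|$ is constant on $\BB^d_L$, and the
condition $|f_j|\ge1$ holds everywhere or nowhere. Otherwise a translation turns it
into $|x_j|\ge|\alpha_j|^{-1}$. So $U(f_1,\dots,f_m)$ is empty or is one of the
products in Theorem \ref{thm:vdp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coh}]
The space
\[
U=\{z\in D_n:\ |\varpi^{-2n}l(z)|\ge1\text{ for all }l\in\cA_{2n}\}
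\]
is acyclic by Lemma \ref{lem:gauss}. Since $\eps_n\le\|z\|\le1$ on $D_n$, we have
$X_n\subset U\subset X_{2n}$. So the restriction map factors through
$\Han{i}(U,\Gm)=0$.
\end{proof}

\subsection{Invertible functions}

Fix $n$ and write $\eps=\eps_n$. By Lemma \ref{lem:norms}(2), choose
$e\in\cO_C^{d+1}$ with $|l(e)|=1$ for all $l\in\cA_n$. Then $\|e\|=1$ and
$e\in X_n(C)$. We work on the lines $t\mapsto z-te$. Put $a_l=l/l(e)$, so that
\begin{equation}\label{eq:line}
l(z-te)=l(e)\,(a_l(z)-t).
\end{equation}
For $z\in\cO_C^{d+1}$ and $l\in\cA_n$, consider the disc
\[
\Delta_l(z)=\{t\in C:\ |t-a_l(z)|<\eps\}.
\]
Two such discs are equal or disjoint. For distinct $l,l'\in\cA_n$, Lemma
\ref{lem:norms}(1) gives $\|a_l-a_{l'}\|\ge\|l-l'\|\ge\eps$. By Lemma
\ref{lem:norms}(2), we can thus fix $y\in\cO_C^{d+1}$ for which the discs
$\Delta_l(y)$ are pairwise disjoint. Roots are always counted with multiplicity.

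\begin{lem}\label{lem:roots}
Let $P$ be a homogeneous polynomial of degree $N$ with no zero on $X_n(C)$. There
are $l_1,\dots,l_N\in\cA_n$, not necessarily distinct, such that for every
$z\in\cO_C^{d+1}$ we can write
\[
P(z-te)=P(e)\prod_{k=1}^N(t_k-t)\qquad\text{with }t_k\in\Delta_{l_k}(z).
\]
\end{lem}

\begin{proof}
As a polynomial in $t$, $P(z-te)$ has leading coefficient $(-1)^NP(e)\ne0$.

\emph{Step 1: every root lies in some $\Delta_l(z)$.} Suppose that $t$ lies in none
of these discs, and use \eqref{eq:line}. If $|t|\le1$, then
$|l(z-te)|\ge\eps\ge\eps\|z-te\|$ for all $l\in\cA_n$. If $|t|>1$, then
$|l(z-te)|=|t|=\|z-te\|$. In both cases $z-te$ is a point of $X_n(C)$, so $t$ is not
a root.

\emph{Step 2: the number of roots in an isolated group of discs is constant.} For
$S\subset\cA_n$, consider the affinoid
\[
Y_S=\{z\in\BB^{d+1}_C:\ |a_l(z)-a_{l'}(z)|\ge\eps
\text{ for all }l\in S,\ l'\in\cA_n\setminus S\}.
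\]
It is connected. Indeed, if $z,z'\in Y_S$, the preimage of $Y_S$ under the map
$s\mapsto z+s(z'-z)$ is $\BB^1_C$ minus finitely many open discs. This preimage is
connected \cite[\S\S2.1--2.2]{FvdP} and contains $0$ and $1$.

Let $N_S(z)$ be the number of roots in $\bigcup_{l\in S}\Delta_l(z)$. We claim that
$N_S$ is constant on $Y_S$. The algebra $B=\Of(Y_S)[t]/(P(z-te))$ is finite and free
over $\Of(Y_S)$. In $\Sp B$, consider the Laurent domains
\[
Z_1=\{|t-a_l(z)|\ge\eps\text{ for all }l\in\cA_n\setminus S\},\qquad
Z_2=\{|t-a_l(z)|\ge\eps\text{ for all }l\in S\}.
\]
They cover $\Sp B$ by the definition of $Y_S$, and they are disjoint by Step 1. Hence
$B=\Of(Z_1)\times\Of(Z_2)$, and $\Of(Z_1)$ is a finite projective
$\Of(Y_S)$-module. Its fibre at $z$ is the product of the local rings of
$C[t]/(P(z-te))$ at the roots lying in $\bigcup_{l\in S}\Delta_l(z)$. So its rank at
$z$ is $N_S(z)$. The rank is constant because $Y_S$ is connected.

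\emph{Step 3: comparison with $y$.} Let $l_1,\dots,l_N$ be a list in which each
$l\in\cA_n$ occurs $N_{\{l\}}(y)$ times. Given $z$, let $\Delta$ be one of the discs
$\Delta_l(z)$, and put $S=\{l:\Delta_l(z)=\Delta\}$. Both $z$ and $y$ lie in $Y_S$,
so the number of roots in $\Delta$ is
\[
N_S(z)=N_S(y)=\sum_{l\in S}N_{\{l\}}(y)=\#\{k:\Delta_{l_k}(z)=\Delta\}.
\]
The roots can therefore be numbered as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:units}]
(1) Choose a fraction $P/Q$ as in \eqref{eq:dense} with $|P/(Qu)-1|<\eps$ on
$X_n(C)$. Then $P/(Qu)\in G_n$, and $P$ has no zero on $X_n(C)$. Apply Lemma
\ref{lem:roots} and put
\[
M=l_1\cdots l_N,\qquad\gamma=P(e)/M(e)\in C^*.
\]
Let $z\in X_n(C)$, scaled so that $\|z\|=1$. Setting $t=0$ in the lemma gives
\[
\frac{P(z)}{\gamma M(z)}=\prod_{k=1}^N\frac{t_k}{a_{l_k}(z)},
\qquad\text{where}\quad
\Big|\frac{t_k}{a_{l_k}(z)}-1\Big|<\frac{\eps}{|l_k(z)|}\le\frac{\eps}{\delta(z)}\le1 .
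\]
Consequently
\begin{equation}\label{eq:estimate}
\Big|\frac{P(z)}{\gamma M(z)}-1\Big|<\frac{\eps}{\delta(z)} .
\end{equation}

It remains to replace $\gamma$ by an element of $L$. By Lemma \ref{lem:norms}(2),
there is $z\in\cO_C^{d+1}$ at which $P-\gamma M$ and all $l\in\cA_n$ attain their
norms. There $|M(z)|=1$, and $\delta(z)=1$ by \eqref{eq:close}. So
\eqref{eq:estimate} gives $\|P-\gamma M\|<\eps|\gamma|$. Since $\|M\|=1$, some
coefficient $\beta$ of $M$ has absolute value $1$. If $\alpha$ is the corresponding
coefficient of $P$, then $c=\alpha/\beta\in L$ satisfies $|c/\gamma-1|<\eps$. Hence
$c\ne0$ and $P/(cM)\in G_n$. As $M$ and $Q$ have the same degree, $M/Q=\theta(\mu)$
for some $\mu\in\Z[\cA_n]^0$, and
\[
u=c\,\theta(\mu)\cdot\frac{P}{cM}\cdot\Big(\frac{P}{Qu}\Big)^{-1}
\in c\,\theta(\mu)\,G_n .
\]

(2) We must show that $\theta(\mu)\in L^*G_n$ forces $\mu=0$. Fix $l'\in\cA_n$ and
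put $b_l=\varpi^{-n}(a_l(y)-a_{l'}(y))$. Then $b_{l'}=0$, and $|b_l|\ge1$ for
$l\ne l'$. For $s\in\cO_C$, the vector $z(s)=y-(a_{l'}(y)+\varpi^ns)e$ has norm at
most $1$, and $l(z(s))=l(e)\varpi^n(b_l-s)$ by \eqref{eq:line}. So
$\theta(\mu)(z(s))$ is a non-zero constant times
\[
R(s)=s^{\mu(l')}\prod_{l\ne l'}(1-s/b_l)^{\mu(l)} .
\]
For $s$ outside finitely many residue classes we have $|b_l-s|\ge1$ for all $l$.
Then $z(s)\in X_n(C)$, and every factor of $R(s)$ has absolute value $1$. If
$\theta(\mu)\in L^*G_n$, the residue class of $R(s)$ is the same for all these $s$.
The reduction of $R$ is thus a rational function that takes one value infinitely
often, so it is constant. Its order at $0$ is $\mu(l')$, which must be zero.
\end{proof}

\section{Passage to compact arrangements}

\begin{proof}[Proof of Theorem \ref{thmA}]
The increasing admissible covering $(X_n)$ gives, for $i\ge1$, the usual exact
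sequence
\[
0\to\Rlim_n\Han{i-1}(X_n,\Gm)\to\Han{i}(X,\Gm)\to\varprojlim_n\Han{i}(X_n,\Gm)\to0 .
\]
(Apply \cite[Theorem 3.5.8]{Wei} to the sections over the $X_n$ of an injective
resolution of $\Gm$; their restriction maps are surjective.) By Proposition
\ref{prop:coh}, both $\varprojlim$ and $\Rlim$ vanish on the system
$(\Han{j}(X_n,\Gm))_n$ for every $j\ge1$. This proves the theorem for $i\ge2$. It
also identifies $\Han{1}(X,\Gm)$ with $\Rlim\Of^*(X_n)$, which is the cokernel of
\[
\prod_n\Of^*(X_n)\longrightarrow\prod_n\Of^*(X_n),\qquad
(w_n)_n\longmapsto(w_n/w_{n+1})_n .
\]

This map is surjective by the classical Weierstrass product argument (compare
\cite[\S1.1]{GS}). Given units $u_n\in\Of^*(X_n)$, use Proposition
\ref{prop:units}(1) to write $u_n=g_nv_n$ with $g_n\in\Of^*(X)$ and $v_n\in G_n$. By
Lemma \ref{lem:G}(2),
\[
w_n=(g_1\cdots g_{n-1})^{-1}\prod_{k\ge n}v_k
\]
is a unit on $X_n$, and $w_n/w_{n+1}=g_nv_n=u_n$.
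\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $u\in\Of^*(X)$, let $\mu_n\in\Z[\cA_n]^0$ be attached to $u|_{X_n}$ by
Proposition \ref{prop:units}. By uniqueness and Lemma \ref{lem:G}(1),(3), we have
$\pi_*\mu_{n+1}=\mu_n$. So $u\mapsto(\mu_n)_n$ is a homomorphism
$\Of^*(X)\to\Meas$, and it is trivial on $L^*$.

If $u$ is in its kernel, then $u=c_nv_n$ on $X_n$ with $c_n\in L^*$ and $v_n\in G_n$.
By Lemma \ref{lem:G}(2), the constants $c_n$ converge to $u$ on every $X_k$. Hence
$u\in L^*$.

For surjectivity, let $\mu=(\mu_n)_n\in\Meas$. By Lemma \ref{lem:G}(3),
$\theta(\mu_{n+1})/\theta(\mu_n)\in G_n$. By Lemma \ref{lem:G}(2), the sequence
$\theta(\mu_n)$ then converges on each $X_k$ to an element of $\theta(\mu_k)G_k$.
These limits glue to a unit $u_\mu$ on $X$ whose image is $\mu$.

Finally, for $z,z'\in X(C)$ we have
\[
\frac{u_\mu(z)}{u_\mu(z')}
=\lim_{n\to\infty}\prod_{l\in\cA_n}\Big(\frac{l(z)}{l(z')}\Big)^{\mu_n(l)} .
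\]
The right side is the multiplicative integral against $\mu$ of the continuous
function $l\mapsto l(z)/l(z')$, and this function does not depend on how the
equations of the hyperplanes are scaled. So the isomorphism is independent of all
our choices. It commutes with linear changes of coordinates, with extension of $L$
and with inclusions of arrangements.
\end{proof}

\end{document}
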